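\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\tr}{\mathrm{tr}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{A gluing proof of the formula for the Helton--Howe measure of Toeplitz operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sugahara expressed the Helton--Howe measure of an almost normal Toeplitz operator as a weak-$*$ limit of signed multiplicity functions. We give a short proof by gluing the Laurent matrix of the symbol to that of its Poisson mean. The error of the approximation is the Helton--Howe measure of the glued operator, whose self-commutator has small trace norm. The argument also shows that the limit exists in total variation, so the principal function takes integer values.
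\end{abstract}

\section{Introduction}

A bounded Hilbert space operator $T=X+iY$, with $X$ and $Y$ self-adjoint, is called almost normal when $[T^*,T]$ is of trace class. Helton and Howe \cite{HH} attached to such an operator a measure $P_T$ on the plane which computes the traces of commutators of polynomials in $X$ and $Y$. Up to normalization, its density is the principal function of Pincus \cite{Pincus}, by a theorem of Carey and Pincus \cite{CP74}.

This paper concerns the Toeplitz operator $T_\phi$ with a symbol $\phi\in L^\infty(\mathbb{T})$. Let $\Phi$ be the harmonic extension of $\phi$, put $\Phi_r(z)=\Phi(rz)$ and $\phi_r=\Phi_r|_{\mathbb{T}}$, and let $m_\Phi(w)$ count the solutions of $\Phi(z)=w$ with the sign of the Jacobian $J(\Phi)$. In Theorem 4.2 of \cite{Sugahara}, Sugahara proved that
$$dP_{T_\phi}=\mathrm{weak}^*\text{-}\lim_{r\nearrow1}dP_{T_{\phi_r}}=\mathrm{weak}^*\text{-}\lim_{r\nearrow1}\frac{1}{2\pi i}m_{\Phi_r}\,dxdy$$
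whenever $T_\phi$ is almost normal, and that the limit is $\frac{1}{2\pi i}m_\Phi\,dxdy$ if $J(\Phi)$ is integrable. That proof, the only one we know of, starts from a Fourier expansion of the self-commutator and a summation by parts. It then bounds $\|[T_{\phi_r}^*,T_{\phi_r}]\|_1$ by duality, proves convergence of every moment by strong operator limits, and passes from polynomials to continuous functions with the help of Brown's inequality $\|P_T\|\leq\frac12\|[T^*,T]\|_1$.

We apply Brown's inequality directly to the \emph{difference} of the two measures. We write down an operator $N$ on $L^2(\mathbb{T})$ such that
$$P_N=P_{T_\phi}-P_{T_{\phi_r}},\qquad \|[N^*,N]\|_1\leq 3(1-r^2)\sum_{k\geq0}r^k\,\|[T_\phi^*,T_\phi]S^k\|_1,$$
where $S$ is the unilateral shift. The estimate comes from a geometric series and the Pythagorean theorem, and its right side tends to $0$ because $\|[T_\phi^*,T_\phi]S^k\|_1\to0$. This replaces all the steps listed above. It also gives more: the convergence holds in total variation, and the formula without a limit holds as soon as $m_\Phi$ is defined.

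From the theory of almost normal operators we quote only the existence of $P_T$ and Brown's inequality. Both are general facts from \cite{HH} that are used in \cite{Sugahara} as well. The index formula and the Carey--Pincus theorem, which are also used there, are not needed.

No result of \cite{Sugahara} is assumed, but two ideas have precedents in that paper. Its Corollary 3.9 observes that Brown's inequality can be improved by a trace-class perturbation, with bilateral weighted shifts among the examples. Abel means of shifted copies of the self-commutator occur, in dual form, in its Lemma 4.8. Our treatment of smooth symbols is the classical computation of \cite{HH}; see also Section 2.2 of Izumi \cite{Izumi}.

\section{Notation and Preliminaries}

We write $\mathcal{J}_1$ for the trace class and $\|\cdot\|_1$ for its norm. If $K\in\mathcal{J}_1$ and $A,B$ are bounded, then $\|AKB\|_1\leq\|A\|\|K\|_1\|B\|$ and $\tr([A,K])=0$; see \cite{Simon}.

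The functions $e_n=z^n$, $n\in\mathbb{Z}$, form an orthonormal basis of $L^2(\mathbb{T})$, and those with $n\geq0$ span the Hardy space $H^2$. Let $P_+$ be the projection onto $H^2$ and $P_-=1-P_+$. For $\phi\in L^\infty(\mathbb{T})$, multiplication by $\phi$ is a normal operator $M_\phi$ with $(m,n)$-entry $\hat\phi(m-n)$. Its compression to $H^2$ is $T_\phi$, and $S=T_z$. For $0<r<1$, the function $\phi_r$ is smooth, has Fourier coefficients $r^{|n|}\hat\phi(n)$, and has harmonic extension $\Phi_r$ on the unit disc $\mathbb{D}$.

\begin{definition}
Let $J(\Phi)$ be the Jacobian of $\Phi:\mathbb{D}\to\mathbb{C}=\mathbb{R}^2$. When the fibre $\Phi^{-1}(w)$ is finite, the signed multiplicity of $\Phi$ at $w$ is
$$m_\Phi(w)=\sum_{z\in\Phi^{-1}(w)}\sgn J(\Phi)(z).$$
\end{definition}

The area formula (Section 3.3 of \cite{EG}) states that
$$\int_{\mathbb{D}}h\,|J(\Phi)|\,dxdy=\int_{\mathbb{C}}\ \sum_{z\in\Phi^{-1}(x+iy)}h(z)\,dxdy$$
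for Borel functions $h\geq0$. Suppose that $J(\Phi)$ is integrable. The choice $h=1$ shows that almost every fibre is finite and that $m_\Phi\in L^1(\mathbb{C})$. The formula then extends linearly to bounded $h$, and $h=(F\circ\Phi)\sgn J(\Phi)$ gives
\begin{equation}\label{area}
\int_{\mathbb{D}}(F\circ\Phi)\,J(\Phi)\,dxdy=\int_{\mathbb{C}}F\,m_\Phi\,dxdy\qquad(F\in C(\mathbb{C})).
\end{equation}

\section{The Helton--Howe Theory}

Here are the two results that we quote. For polynomials $p,q$ in $x,y$, put $J(p,q)=p_xq_y-p_yq_x$. The norm of a measure is its total variation.

\begin{theorem}[Helton--Howe \cite{HH}]\label{HH}
If $T=X+iY$ is almost normal, there is a complex Borel measure $P_T$, supported on the spectrum of $T$, such that for all polynomials $p,q$,
$$\tr([p(X,Y),q(X,Y)])=\int J(p,q)\,dP_T.$$
\end{theorem}

\begin{proposition}[L. G. Brown's remark in \cite{HH}]\label{Brown}
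Every almost normal operator $T$ satisfies $\|P_T\|\leq\frac12\|[T^*,T]\|_1$.
\end{proposition}

Every polynomial has the form $J(p,y)$, so the trace formula determines $P_T$ among compactly supported measures. Its left side vanishes for normal operators and is additive over direct sums. It is also unchanged by a trace-class perturbation of $T$, since $p(X,Y)$ and $q(X,Y)$ then change by elements of $\mathcal{J}_1$. Hence, for almost normal $T,T'$ and $K\in\mathcal{J}_1$,
\begin{equation}\label{rules}
P_{T\oplus T'}=P_T+P_{T'},\qquad P_{T+K}=P_T,\qquad P_T=0\ \text{ if $T$ is normal}.
\end{equation}

\section{The Helton--Howe Measure of Toeplitz Operators}

\subsection{Smooth Symbols}

\begin{proposition}\label{smooth}
If $\psi\in C^\infty(\mathbb{T})$ has harmonic extension $\Psi$, then $[P_+,M_\psi]\in\mathcal{J}_1$, the operator $T_\psi$ is almost normal, and $dP_{T_\psi}=\frac{1}{2\pi i}m_\Psi\,dxdy$.
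\end{proposition}

\begin{proof}
Let $a,b\in C^\infty(\mathbb{T})$. Since $\|[P_+,M_{e_n}]\|_1=|n|$ and $\sum|n\hat a(n)|<\infty$, we have $[P_+,M_a]\in\mathcal{J}_1$. So $T_{ab}-T_aT_b=P_+M_aP_-M_b|_{H^2}$ is of trace class, with trace $\sum_{n>0}n\hat a(n)\hat b(-n)$. Exchanging $a,b$ and subtracting, we get $[T_a,T_b]\in\mathcal{J}_1$ and
$$\tr([T_a,T_b])=\sum_{n\in\mathbb{Z}}n\,\hat a(-n)\hat b(n)=\frac{1}{2\pi i}\int_{\mathbb{T}}a\,db.$$
In particular $T_\psi=X+iY$ is almost normal, and $p(X,Y)-T_{p\circ\psi}\in\mathcal{J}_1$ for each polynomial $p$. By Stokes' theorem,
$$\tr([p(X,Y),q(X,Y)])=\frac{1}{2\pi i}\int_{\mathbb{D}}(J(p,q)\circ\Psi)\,J(\Psi)\,dxdy,$$
and \eqref{area} identifies the measure.
\end{proof}

\subsection{Main Results}

\begin{theorem}[Main Theorem]\label{main}
Let $\phi\in L^\infty(\mathbb{T})$ and suppose that $C=[T_\phi^*,T_\phi]$ is of trace class.
\begin{enumerate}
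\item[(a)] For $0<r<1$, we have $dP_{T_{\phi_r}}=\frac{1}{2\pi i}m_{\Phi_r}\,dxdy$ and
\begin{equation}\label{rate}
\|P_{T_\phi}-P_{T_{\phi_r}}\|\leq\frac32(1-r^2)\sum_{k\geq0}r^k\|CS^k\|_1.
\end{equation}
As $r\nearrow1$, the measures $P_{T_{\phi_r}}$ converge to $P_{T_\phi}$ in total variation. In particular, they converge weak-$*$ in $C(K)^*$ for every compact $K\supset\{w:|w|\leq\|\phi\|_\infty\}$.
\item[(b)] If almost every fibre of $\Phi$ is finite, and in particular if $\int_{\mathbb{D}}|J(\Phi)|\,dxdy<\infty$, then
$$dP_{T_\phi}=\frac{1}{2\pi i}m_\Phi\,dxdy.$$
\end{enumerate}
\end{theorem}

We keep the hypothesis of the theorem and fix $r$. The proof rests on three lemmata about the following operator.

\begin{definition}
Put $n_-=\max(-n,0)$, and let $W$ be the diagonal contraction $We_n=r^{n_-}e_n$. Define a bounded operator on $L^2(\mathbb{T})$ by
$$N=N_\phi=P_+M_\phi P_++P_+M_\phi WP_-+P_-WM_\phi P_++P_-M_{\phi_r}P_-,$$
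and write $E=[N^*,N]$.
\end{definition}

For example, $N_z$ is the bilateral shift with weights $\dots,r,r,1,1,\dots$. Its spectrum is the annulus $r\leq|z|\leq1$, the part of the disc that is lost when $\Phi$ is replaced by $\Phi_r$. In general, inspection of the four blocks gives
\begin{equation}\label{basic}
\langle N_\phi e_n,e_m\rangle=r^{|m_--n_-|}\hat\phi(m-n),\qquad N_\phi^*=N_{\bar\phi},\qquad N_\phi P_+=WM_\phi P_+.
\end{equation}

\begin{lemma}\label{difference}
$N$ is almost normal and $P_N=P_{T_\phi}-P_{T_{\phi_r}}$.
\end{lemma}

\begin{proof}
Let $B$ be the compression of $M_{\phi_r}$ to $(H^2)^\perp$. Since $[P_+,M_{\phi_r}]$ and $WP_-$ are of trace class,
$$M_{\phi_r}\equiv T_{\phi_r}\oplus B,\qquad N\equiv T_\phi\oplus B\pmod{\mathcal{J}_1}.$$
As $M_{\phi_r}$ is normal, $B$ is almost normal, and hence so is $N$. By \eqref{rules}, $0=P_{T_{\phi_r}}+P_B$ and $P_N=P_{T_\phi}+P_B$.
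\end{proof}

Next we estimate $E$ on $H^2$.

\begin{lemma}\label{half}
$\|EP_+\|_1\leq(1-r^2)\sum_{k\geq0}r^k\|CS^k\|_1$.
\end{lemma}

\begin{proof}
For $k\geq0$, let $\Pi_k$ be the projection onto $z^{-k}H^2$ and put $A_k=\Pi_kM_\phi\Pi_k$. Multiplication by $z^k$ maps $z^{-k}H^2$ unitarily onto $H^2$, carries $A_k$ to $T_\phi$, and restricts to $S^k$ on $H^2$. Therefore
$$\|[A_k^*,A_k]P_+\|_1=\|CS^k\|_1.$$
Moreover,
$$WNW=(1-r^2)\sum_{k\geq0}r^{2k}A_k,$$
because both sides have $(m,n)$-entry $r^{2\max(m_-,n_-)}\hat\phi(m-n)$. Using \eqref{basic} and $P_+=\Pi_kP_+$, we obtain
\begin{align*}
WEP_+&=(WN^*W)M_\phi P_+-(WNW)M_\phi^*P_+\\
&=(1-r^2)\sum_{k\geq0}r^{2k}[A_k^*,A_k]P_+.
\end{align*}
The $k$-th term has range in $z^{-k}H^2$, where $W$ has an inverse of norm $r^{-k}$. Thus the series
$$(1-r^2)\sum_{k\geq0}r^{2k}\,W^{-1}[A_k^*,A_k]P_+$$
converges in $\mathcal{J}_1$, with norm at most $(1-r^2)\sum_kr^k\|CS^k\|_1$. Since $W$ is injective, its sum is $EP_+$.
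\end{proof}

The rest of $E$ is controlled by a reflection.

\begin{lemma}\label{reflection}
$\|E\|_1\leq3\|EP_+\|_1$.
\end{lemma}

\begin{proof}
We have $E=EP_++(EP_+)^*P_-+P_-EP_-$, so it suffices to prove $\|P_-EP_-\|_1\leq\|EP_+\|_1$. Take $u\in(H^2)^\perp$ and put $v=\overline{Wu}\in H^2$. Then
$$N_\phi u=P_+(\phi\bar v)+P_-(\phi_ru),\qquad\overline{N_{\bar\phi}v}=P_-(\phi\bar v)+P_+(\phi_ru).$$
The first identity is the definition of $N_\phi$. For the second, $N_{\bar\phi}v=W(\bar\phi v)$ by \eqref{basic}, so the $m$-th Fourier coefficient of its conjugate is $r^{\max(m,0)}\widehat{\phi\bar v}(m)$. When $m\geq0$, this equals $\sum_{n<0}r^{m-n}\hat\phi(m-n)\hat u(n)=\widehat{\phi_ru}(m)$, as required.

By the Pythagorean theorem,
$$\|N_\phi u\|^2+\|N_{\bar\phi}v\|^2=\|\phi\bar v\|^2+\|\phi_ru\|^2.$$
The same computation applies to $\bar\phi$ and gives the same right side. Subtracting the two equalities, we find $\langle Eu,u\rangle=\langle Ev,v\rangle$. Let $\Gamma$ be complex conjugation on $L^2(\mathbb{T})$. Since $v=P_+\Gamma Wu$ and $\langle Ev,v\rangle$ is real, polarization yields
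$$P_-EP_-=P_-W(\Gamma EP_+\Gamma)WP_-.$$
Conjugation by the antiunitary $\Gamma$ preserves the trace norm, and $\|W\|\leq1$. The required inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Proposition \ref{smooth} gives the formula for $P_{T_{\phi_r}}$. Proposition \ref{Brown} applied to $N$, together with the three lemmata, gives \eqref{rate}. Write $C=\sum_j\lambda_j\langle\,\cdot\,,u_j\rangle u_j$ with orthonormal $u_j$ and $\sum_j|\lambda_j|<\infty$. Then
$$\|CS^k\|_1\leq\sum_j|\lambda_j|\,\|S^{*k}u_j\|\longrightarrow0\qquad(k\to\infty).$$
The weights $(1-r^2)r^k$ have sum at most $2$, and each tends to $0$ as $r\nearrow1$. So the right side of \eqref{rate} tends to $0$.

(b) By (a), $m_{\Phi_r}$ converges in $L^1(\mathbb{C})$ to a function $g$ with $dP_{T_\phi}=\frac{1}{2\pi i}g\,dxdy$. Along some sequence $r_j\nearrow1$, it converges to $g$ almost everywhere. If $\Phi^{-1}(w)$ is finite, then
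$$m_{\Phi_r}(w)=\sum_{z\in\Phi^{-1}(w),\ |z|<r}\sgn J(\Phi)(z)$$
equals $m_\Phi(w)$ for all $r$ close to $1$. Hence $g=m_\Phi$ almost everywhere.
\end{proof}

The function $g$ above is the principal function of $T_\phi$. Its description as an almost everywhere limit of the integer-valued functions $m_{\Phi_{r_j}}$ used only (a), so we have the following consequence.

\begin{corollary}
The principal function of every almost normal Toeplitz operator on $H^2$ is integer-valued almost everywhere.
\end{corollary}

For analytic symbols, this is a case of the integrality theorem of Carey and Pincus for subnormal operators \cite{CP81}. We know of no earlier statement for general bounded symbols.

\end{document}
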